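\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}
\usepackage[numbers,sort&compress,square]{natbib}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\big\langle\!\big\langle #1 \big\rangle\!\big\rangle}
\newcommand{\DGLV}{\text{DGLV}}
\newcommand{\km}{k_{\text{max}}}
\newcommand{\om}{\tilde{\omega}_m}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cin}{Cin}

\crefname{equation}{Eq.}{Eqs.}
\Crefname{equation}{Equation}{Equations}
\creflabelformat{equation}{#2\textup{#1}#3}

\begin{document}
\title{Radiative Energy Loss Without the Large Formation Time Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the first order in opacity DGLV gluon spectrum with both the large formation time and the large pathlength assumptions removed. The resulting kernel is elementary and retains the gluon and parent parton masses. We find that color triviality is restored, and that the energy gain proportional to the parton energy $E$ in the known short pathlength correction is cancelled by terms which the large formation time assumption discards. We further show that, after integration over the gluon transverse momentum, the new kernel differs from DGLV only by terms suppressed by powers of the gluon energy, at every pathlength. The total correction to the mean energy loss tends at large $E$ to a mass independent constant, which we compute. The large formation time cutoff used in current phenomenology is therefore unnecessary, and its uncertainty is removed. We additionally find that this cutoff gives the wrong coefficient for the leading $\ln E$ in the energy loss, with an error that is especially large in small systems.
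\end{abstract}

\section{Introduction}

The suppression of high-$p_T$ hadrons in $A+A$ collisions \cite{PHENIX,STAR} is among the most direct probes of the quark-gluon plasma (QGP), and is understood as a consequence of parton energy loss. Suppression has now also been reported in $\mathrm{O}+\mathrm{O}$ collisions \cite{CMSOO,ALICEOO}. Interpreting such measurements requires an energy loss calculation which holds at high energies in a medium only a few Debye lengths $\mu^{-1}$ across.

The Djordjevic-Gyulassy-Levai-Vitev (DGLV) radiative energy loss \cite{GLV,DGLV} makes a \emph{large pathlength assumption} and a \emph{large formation time assumption}: both the distance to the scattering center and the formation time of the gluon are taken to be much longer than the range of the potential. Kolb\'e and Horowitz \cite{KH} relaxed the first assumption while keeping the second. Their short pathlength correction is an energy gain which grows linearly with the parton energy $E$. It also breaks color triviality, the proportionality of the spectrum to the Casimir $C_R$ of the parent parton. They noted that the large formation time assumption fails in much of the phase space, and this was quantified in \cite{FGH}.

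Faraday and Horowitz \cite{FH} excluded the offending region with a cutoff on the gluon transverse momentum. They found a strong sensitivity to the position of the cutoff, and concluded that DGLV must be rederived without the assumption. The cutoff, varied by factors of two, has since been carried as a theoretical uncertainty in statistical analyses of RHIC and LHC data \cite{FH2,FH3,CT2}. The closest step towards a rederivation is that of van den Berg and Kolb\'e \cite{BK1,BK2}, who relaxed the analogous assumptions for momentum broadening and suggested that doing so for radiation might reduce the energy gain. To our knowledge the radiative calculation has not been done.

In this work we carry it out. We use the Schr\"odinger-like description of a fast gluon in a color field, with the parent parton represented by a Wilson line \cite{Zakharov,Wiedemann,MT}, which has also been applied to the extended fields of the glasma \cite{AZ,Barata}. In the QGP it is normally used with instantaneous scatterings. We instead keep the full three-dimensional Gyulassy-Wang potential \cite{GW}, so that the parton may be produced, and the gluon emitted, inside a scattering center. We obtain the kernel in closed form, \cref{eq:K}, and bound the difference between the resulting spectrum and DGLV, \cref{eq:bound}. We then compute the high energy limit of the correction to the energy loss, \cref{eq:limit}, and the error introduced by the large formation time cutoff, \cref{eq:lft}. The eikonal, soft, and collinear assumptions of DGLV are kept throughout.

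\section{Discussion and Results}

We write the first order in opacity spectrum of gluons with energy $\omega=xE$ as
\begin{equation}
x\frac{\dd N^g}{\dd x}=\frac{C_R\alpha_s L}{\pi\lambda}\int\frac{\dd^2\vv q}{\pi}\frac{\mu^2}{\mu_1^4}\int_0^\infty\dd\Delta z\,\rho(\Delta z)\int\frac{\dd^2\vv k}{\pi}\,K ,
\label{eq:dndx}
\end{equation}
where $\vv k$ and $\vv q$ are the radiated and exchanged transverse momenta, with magnitudes $k$ and $q$, $\mu_1^2=\mu^2+q^2$, $L$ is the pathlength, and $\lambda$ is the gluon mean free path. The distance $\Delta z$ from the production point to the scattering center may have any normalized distribution $\rho$ with a finite mean. The $q$ integral may be taken either to infinity or to the usual $\sqrt{3\mu E}$. For a parent of mass $M$ and a gluon of mass $m_g>0$ we set $\chi=m_g^2+x^2M^2$, $\om=\chi/2\omega$, $\vv k'=\vv k-\vv q$, and
\begin{gather}
X=k^2+\chi,\qquad X'=k'^2+\chi,\qquad \Omega_0=\frac{X}{2\omega},\qquad \Omega_1=\frac{X'}{2\omega},\qquad \delta=\Omega_0-\Omega_1,\nonumber\\
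\vv H=\vv k/X,\qquad \vv C=\vv k'/X',\qquad \vv B=\vv H-\vv C .
\end{gather}
The large formation time assumption is $\Omega_{0},\Omega_1\ll\mu_1$. The DGLV kernel \cite{DGLV} and its short pathlength correction \cite{KH} are
\begin{align}
K_{\DGLV}&=-2\,\vv B\cdot\vv C\,(1-\cos\Omega_1\Delta z),\label{eq:dglv}\\
K_{\text{SPL}}&=\frac{e^{-\mu_1\Delta z}}{2}\Big[\Big(1-\frac{2C_R}{C_A}\Big)\vv H^2(1-\cos\Omega_0\Delta z)+\vv H\cdot\vv C\,\big(\cos\Omega_0\Delta z-\cos(\delta\,\Delta z)\big)\Big].\label{eq:spl}
\end{align}

\subsection{The emission kernel}

The parton is produced at the origin and moves along $z$. A static center at $(\vv b,\Delta z)$ with color generators $T_n^a$ has the potential
\begin{equation}
V^a(\vv q,z)=T_n^a e^{-i\vv q\cdot\vv b}\int\frac{\dd q_z}{2\pi}\frac{4\pi\alpha_s\,e^{iq_z(z-\Delta z)}}{q_z^2+\mu_1^2}
=T_n^a e^{-i\vv q\cdot\vv b}\,\frac{4\pi\alpha_s}{\mu_1^2}\,f(z),
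\end{equation}
with the longitudinal profile $f(z)=\tfrac12\mu_1e^{-\mu_1|z-\Delta z|}$. Keeping $f$ retains the full contribution of the poles $q_z=\pm i\mu_1$.

A static potential transfers no energy, so the gluon propagates over a distance $z$ with $e^{ip|z|}/2ip$, where $p=(\omega^2-k^2-m_g^2)^{1/2}$. Backward propagation requires $|q_z|\approx2\omega$ and is suppressed by powers of $\mu_1/\omega$. For collinear forward propagation $p\approx\omega-(k^2+m_g^2)/2\omega$. Treating the parent in the same way, the parton-gluon state acquires the phase $e^{-i\Omega_0z}$ relative to the single parton for $x\ll1$. The scattering vertices are eikonal, and the emission vertex is proportional to $\boldsymbol\epsilon\cdot\vv k/2\omega$. These are the DGLV Feynman rules. They require $x$, $k/\omega$, $\mu_1/\omega$ and $\sqrt\chi/\omega$ to be small, but involve no comparison of $\mu_1$ with $\Omega_{0,1}$ or $1/\Delta z$.

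Ordering the vertices in $z$, the amplitudes $U$ for the parton alone and $\boldsymbol\Psi^c$ for the parton with a gluon of color $c$ obey
\begin{align}
i\partial_zU&=\int_{\vv q}V^aT_R^a\,U,\nonumber\\
i\partial_z\boldsymbol\Psi^c(\vv k)&=\Omega_0\boldsymbol\Psi^c(\vv k)+\int_{\vv q}V^a\big[(T_A^a)^{cd}\boldsymbol\Psi^d(\vv k')+T_R^a\boldsymbol\Psi^c(\vv k)\big]-\frac{\vv k}{2\omega}T_R^c\,U,
\label{eq:rules}
\end{align}
with $U=1$ and $\boldsymbol\Psi=0$ at $z=0$. Here $\int_{\vv q}=\int\dd^2\vv q/(2\pi)^2$, and $T_R$ and $T_A$ are the generators of the parent and adjoint representations. We make no further kinematic approximation.

Substituting $\boldsymbol\Psi^c=\bpsi^{cd}\,T_R^dU$ and using $[T_R^a,T_R^d]=-(T_A^a)^{de}T_R^e$ gives
\begin{equation}
i\partial_z\bpsi(\vv k)=\Omega_0\big[\bpsi(\vv k)-\vv H\big]+\int_{\vv q}V^a\big[T_A^a\,\bpsi(\vv k')-\bpsi(\vv k)\,T_A^a\big].
\label{eq:psi}
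\end{equation}
At large $z$ we have $\bpsi\to\vv H-\vv R\,e^{-i\Omega_0z}$, where $\vv H$ is the field that travels with the parton and the color matrix $\vv R$ is the radiation amplitude. Since $U$ is unitary,
\begin{equation}
x\frac{\dd N^g}{\dd x\,\dd^2\vv k}=\frac{C_R\alpha_s}{\pi^2}\,\frac{\langle\mathrm{Tr}\,\vv R\cdot\vv R^\dagger\rangle}{N_c^2-1},
\label{eq:trivial}
\end{equation}
which is normalized to the vacuum spectrum when $\vv R=\vv H$. The parent representation does not appear in \cref{eq:psi}, and so \emph{color triviality holds at all formation times and pathlengths}. The argument applies to any number of centers: in the opacity expansion each center enters only through $\mathrm{Tr}\,T_n^aT_n^b\propto\delta^{ab}$, so that $V^a$ may be treated as a classical field. The $C_R/C_A$ term in \cref{eq:spl} therefore cannot survive in the complete result.

We now iterate \cref{eq:psi}, writing $V^aT_A^a=\mathcal V_{\vv q}f(z)$. The first two orders are $\bpsi_0=\vv H(1-e^{-i\Omega_0z})$ and
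\begin{align}
\bpsi_1(\vv k,z)&=i\int_{\vv q}\mathcal V_{\vv q}\int_0^z\dd s\,f(s)\,e^{-i\Omega_0(z-s)}\,\vv D(s),\nonumber\\
\vv D(s)&\equiv\bpsi_0(\vv k,s)-\bpsi_0(\vv k',s)=\vv B-\vv He^{-i\Omega_0s}+\vv Ce^{-i\Omega_1s}.
\end{align}
Summing over centers and averaging over $\vv b$ and the target color gives $\langle\mathcal V_{\vv q}\mathcal V_{\vv q'}\rangle=(L/\lambda)(4\pi\mu^2/\mu_1^4)(2\pi)^2\delta^2(\vv q+\vv q')$. In the second iteration $\bpsi_1(\vv k')$ is thus needed with transfer $-\vv q$, which replaces $\Omega_0$ by $\Omega_1$ in its propagator and $\vv D$ by $-\vv D$. In the term with $\bpsi_1(\vv k)$ we relabel $\vv q\to-\vv q$. Introducing
\begin{equation}
\avg{\cdots}\equiv\int_0^\infty\dd t\int_0^t\dd s\,f(t)f(s)\,(\cdots),\qquad \tau\equiv t-s,
\end{equation}
the single and double Born contributions to \cref{eq:trivial} give
\begin{equation}
K=\Big|\int_0^\infty\dd s\,f(s)e^{i\Omega_0s}\vv D(s)\Big|^2+2\re\avg{e^{i\Omega_0t}\big(e^{-i\Omega_1\tau}+e^{-i\Omega_0\tau}\big)\,\vv H\cdot\vv D(s)}.
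\label{eq:born}
\end{equation}

Only two integrals occur, and both are elementary once split at $\Delta z$. With $\sigma=u+w$,
\begin{align}
F(u)&\equiv\int_0^\infty\dd s\,f(s)e^{ius}=\frac{\mu_1^2\,e^{iu\Delta z}}{\mu_1^2+u^2}-\frac{\mu_1\,e^{-\mu_1\Delta z}}{2(\mu_1+iu)},\label{eq:F}\\
G(u,w)&\equiv\avg{e^{iut+iws}}=\frac{\mu_1^3\,e^{iu\Delta z}\big(e^{iw\Delta z}-e^{-\mu_1\Delta z}\big)}{2(\mu_1^2+u^2)(\mu_1+iw)}\nonumber\\
&\qquad+\frac{\mu_1^2}{4}\left[\frac{e^{i\sigma\Delta z}}{(\mu_1-iu)(2\mu_1-i\sigma)}-\frac{e^{i\sigma\Delta z}-e^{-2\mu_1\Delta z}}{(\mu_1+iu)(2\mu_1+i\sigma)}\right].\label{eq:G}
\end{align}
The first term of \cref{eq:born} is $|\vv BF(\Omega_0)-\vv HF(0)+\vv CF(\delta)|^2$, and the second is
\begin{equation*}
2\re\vv H\cdot\big\{\vv B\,[G(\delta,\Omega_1)+G(0,\Omega_0)]-\vv H\,[G(\delta,-\delta)+G(0,0)]+\vv C\,[G(\delta,0)+G(0,\delta)]\big\}.
\end{equation*}
Using $G(u,w)+G(w,u)=F(u)F(w)$ and $F(-u)=F(u)^*$, we arrive at our main result,
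\begin{equation}
\boxed{\begin{aligned}
K={}&\vv B^2\,|F(\Omega_0)|^2+(\vv C^2-\vv H^2)\,|F(\delta)|^2+2\,\vv B\cdot\vv C\,\re\big[F(\Omega_0)F(\delta)^*\big]\\
&+2\,\vv B\cdot\vv H\,\re\big[G(\delta,\Omega_1)-G(\Omega_0,0)\big].
\end{aligned}}
\label{eq:K}
\end{equation}
This replaces $K_{\DGLV}+K_{\text{SPL}}$ in \cref{eq:dndx}, for all values of $\Omega_{0,1}/\mu_1$ and $\mu_1\Delta z$.

\Cref{eq:K} may be checked in three ways. First, for $\mu_1\to\infty$ one has $F\to e^{iu\Delta z}$ and $G\to\frac12e^{i\sigma\Delta z}$, and $K$ reduces to $K_{\DGLV}$. Second, at large $\Delta z$ the terms which do not oscillate give
\begin{equation}
\frac{K}{\mu_1^4}\to\frac{\vv B^2}{(\mu_1^2+\Omega_0^2)^2}+\frac{\vv C^2-\vv H^2}{(\mu_1^2+\delta^2)^2}.
\label{eq:GB}
\end{equation}
These are the Gunion-Bertsch radiation \cite{GB} and the broadening of the vacuum radiation, each with the potential evaluated at the $q_z$ required by momentum conservation. Third, for $\delta\to0$ the broadening term carries the factor $F(0)^2=(1-\frac12e^{-\mu_1\Delta z})^2$ found in \cite{BK1,BK2}.

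We can also see why \cref{eq:spl} is incomplete. The amplitude for scattering followed by emission in \cite{KH} contains $e^{i\Omega_0\Delta z}-\frac12e^{-\mu_1\Delta z}$, which is $F(\Omega_0)$ with $\Omega_0/\mu_1$ set to zero in the coefficients but not in the phase. However, $e^{-\mu_1\Delta z}(1-\cos u\Delta z)\le2e^{-2}u^2/\mu_1^2$ for every $\Delta z$. The whole of $K_{\text{SPL}}$ is thus of second order in the ratios $\Omega_{0,1}/\mu_1$ which are neglected in its derivation.

\subsection{The gluon spectrum}

\Cref{eq:GB} shows that $K$ differs from DGLV at order one when $\Omega_0\sim\mu_1$. We now show that this difference largely cancels in
\begin{equation}
J\equiv\int\frac{\dd^2\vv k}{\pi}K,\qquad J_{\DGLV}\equiv\int\frac{\dd^2\vv k}{\pi}K_{\DGLV}.
\end{equation}
Both integrals converge absolutely without a cutoff, see \cref{eq:crude}.

The reflection $\vv k\to\vv q-\vv k$ exchanges $\vv H\leftrightarrow-\vv C$ and $\Omega_0\leftrightarrow\Omega_1$, and leaves $\vv B$ fixed. Since $F(\Omega_0)F(\delta)^*=G(\Omega_0,-\delta)+G(-\delta,\Omega_0)$, we may write $K=\bar K+K_{\text{odd}}$ with
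\begin{align}
\bar K&=\vv B^2|F(\Omega_0)|^2-2\,\vv B\cdot\vv H\re G(\Omega_0,0)+2\,\vv B\cdot\vv C\re G(\Omega_0,-\delta),\label{eq:Kbar}\\
K_{\text{odd}}&=(\vv C^2-\vv H^2)|F(\delta)|^2+2\,\vv B\cdot\vv H\re G(\delta,\Omega_1)+2\,\vv B\cdot\vv C\re G(-\delta,\Omega_0).\nonumber
\end{align}
The second line is odd under the reflection and integrates to zero. The first equals $2\re\avg{e^{-i\Omega_0\tau}\vv B\cdot\vv D(s)}$, in which we use
\begin{equation*}
e^{-i\Omega_0\tau}\vv D=\vv H\big(e^{-i\Omega_0\tau}-e^{-i\Omega_0t}\big)-\vv C\big(1-e^{-i\Omega_1s}\big)+\vv C\big(1-e^{-i\Omega_0\tau}\big)\big(1-e^{-i\Omega_1s}\big).
\end{equation*}
Reflecting the middle term, we obtain
\begin{equation}
J=2\avg{P(t)+P(s)-P(\tau)-\re Q},\qquad J_{\DGLV}=2P(\Delta z),
\label{eq:J}
\end{equation}
where
\begin{equation}
P(t)=\int\frac{\dd^2\vv k}{\pi}\,\vv B\cdot\vv H\,(1-\cos\Omega_0t),\quad
Q=-\int\frac{\dd^2\vv k}{\pi}\,\vv B\cdot\vv C\,(1-e^{-i\Omega_0\tau})(1-e^{-i\Omega_1s}).
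\end{equation}

The azimuthal average of $1/X'$ is $[(k^2-q^2-\chi)^2+4k^2\chi]^{-1/2}$. The azimuthal average $W$ of $\vv B\cdot\vv k$ follows, and with $g(Y)=Y/\sqrt{Y^2+4k^2\chi}$,
\begin{equation}
P(t)=\int_0^\infty\dd k^2\,\frac{W}{X}(1-\cos\Omega_0t),\qquad W=\tfrac12\big[g(k^2-\chi)-g(k^2-\chi-q^2)\big].
\label{eq:P}
\end{equation}
The function $g$ is increasing in $Y$, and $\int_0^\Lambda\dd k^2\,g(k^2-\chi-q^2)=\Lambda-2q^2-2\chi\ln(\Lambda/\chi)+o(1)$ at large $\Lambda$. Hence
\begin{equation}
W\ge0,\qquad\int_0^\infty\dd k^2\,W=q^2.
\label{eq:W}
\end{equation}

For $Q$ we use $-XX'\,\vv B\cdot\vv C=\vv k\cdot\vv q-\chi(2\vv k\cdot\vv q-q^2)/X'$ to write
\begin{equation*}
Q=-\frac1{4\omega^2}\int_0^\tau\dd y\int_0^s\dd u\int\frac{\dd^2\vv k}{\pi}\Big[\vv k\cdot\vv q-\chi\frac{2\vv k\cdot\vv q-q^2}{X'}\Big]e^{-i\Omega_0y-i\Omega_1u}.
\end{equation*}
We temporarily give $1/\omega$ a small negative imaginary part, and insert $e^{-i\Omega_1u}/X'=(i/2\omega)\int_u^{u-i\infty}\dd w\,e^{-i\Omega_1w}$. The $\vv k$ integrals are then Gaussian. With $\nu\equiv q^2/2\omega$ they give
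\begin{align}
Q&=\nu\int_0^\tau\dd y\int_0^s\dd u\left[\frac{iu\,e^{-i\varphi(u)}}{(u+y)^2}+\om\int_u^{u-i\infty}\dd w\,\frac{w-y}{(w+y)^2}\,e^{-i\varphi(w)}\right],\label{eq:Q}\\
\varphi(w)&=\om(w+y)+\nu\frac{wy}{w+y},\nonumber
\end{align}
and both sides are continuous as $\omega$ returns to the real axis.

The cancellation is easiest to see in the massless limit. There $P(t)=\Cin(\nu t)$, with $\Cin(y)=\int_0^y\dd v\,(1-\cos v)/v$, and $Q=\int_0^s(\dd u/u)[1-e^{-i\nu u\tau/(u+\tau)}]$. The region $k^2\sim2\omega\mu_1$, in which the large formation time assumption fails, contributes at order $q^2/k^2\sim\nu/\mu_1$ to the separate terms of $J$. Yet neither $P$ nor $\re Q$ has a term linear in $\nu$.

For general masses, we show in the Appendix that \cref{eq:J,eq:P,eq:Q} imply
\begin{equation}
\boxed{\;|J-J_{\DGLV}|\le c\,\frac{\nu}{\mu_1}\left[\frac{\nu}{\mu_1}\ln(2+\mu_1\Delta z)+h(\om\ell)\right],\;}
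\label{eq:bound}
\end{equation}
where $\ell=\Delta z+1/\mu_1$, $h(y)=y\ln(2+1/y)$, and $c$ is a pure number. The prefactor obeys $\nu/\mu_1\le q/2\omega$, which is already small by the collinear assumption. We may integrate over $\vv q$ using \cref{eq:bound} for $\mu_1<\omega$ and \cref{eq:crude} for $\mu_1>\omega$. The correction to $x\,\dd N^g/\dd x$ is then $\mathcal O(\omega^{-2}\ln^2\omega)$ at large $\omega$, compared with the $1/\omega$ tail of the DGLV spectrum. At any fixed pathlength, DGLV thus gives the correct leading $\vv k$-integrated spectrum of energetic gluons, even though its assumptions fail point by point in $\vv k$.

\subsection{The mean energy loss}

The mean energy loss is $\Delta E=\int_0^E\dd\omega\,x\,\dd N^g/\dd x$. In the Appendix we show that $|J-J_{\DGLV}|$ is bounded by an $E$-independent function which is integrable over $\omega$, $\vv q$ and $\Delta z$. By dominated convergence we may take $E\to\infty$ under the integrals in $\Delta E-\Delta E_{\DGLV}$. At fixed $\omega$ this sets $\chi=m_g^2$, and the $\omega$ integral can then be done exactly.

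From $\int_0^\infty\dd\omega\,(1-\cos\Omega_0t)=\pi Xt/4$ and \cref{eq:W} we find $\int_0^\infty\dd\omega\,P(t)=\pi q^2t/4$. For $\re Q$ we integrate from $\omega_{\text{min}}$ and let $\omega_{\text{min}}\to0$, noting that $A(w)\equiv2\omega\varphi(w)$ is independent of $\omega$. In the first term of \cref{eq:Q}, the integral $\int\dd\omega\,\nu\sin(A/2\omega)$ stays uniformly bounded and tends to $\pi q^2/4$. This term therefore gives
\begin{equation*}
\frac{\pi q^2}{4}\int_0^\tau\dd y\int_0^s\frac{u\,\dd u}{(u+y)^2}=\frac{\pi q^2}4\,\tau\ln\frac t\tau .
\end{equation*}
In the second term, $\int\dd\omega\,\nu\om e^{-i\varphi}=q^2\chi(1-e^{-iA/2\omega_{\text{min}}})/2iA$. For $w$ in the fourth quadrant both terms of $A$ lie in that quadrant, so that $\im A<0$ and $|A|\ge\chi|w+y|$. The exponential then drops out by dominated convergence. The remaining $w$ integral can be rotated to the real axis, where it is purely imaginary and does not contribute to $\re Q$. We obtain the mass independent sum rules
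\begin{equation}
\int_0^\infty\dd\omega\,J=\frac{\pi q^2}2\avg{2s-\tau\ln(t/\tau)},\qquad\int_0^\infty\dd\omega\,J_{\DGLV}=\frac{\pi q^2}2\Delta z .
\end{equation}
The combined effect of removing both assumptions is therefore
\begin{equation}
\boxed{\;\lim_{E\to\infty}(\Delta E-\Delta E_{\DGLV})=-\frac{C_R\alpha_sL}{2\lambda}\int\dd\Delta z\,\rho(\Delta z)\int_0^\infty\dd q^2\,\frac{\mu^2q^2}{\mu_1^5}\,\Phi(\mu_1\Delta z),\;}
\label{eq:limit}
\end{equation}
where, with lengths in units of $1/\mu_1$,
\begin{equation}
\Phi(\zeta)=\zeta-\frac14\int_0^\infty\dd t\int_0^t\dd s\,e^{-|t-\zeta|-|s-\zeta|}\Big[2s-\tau\ln\frac t\tau\Big].
\end{equation}
The correction tends to a constant, in contrast with the $-E\ln E$ found from \cref{eq:spl} in \cite{KH}.

At $\zeta=0$ the two terms of the integral give $\frac18$ and $\frac18(1-\ln2)$, so that $\Phi(0)=-\frac18\ln2$. At large $\zeta$ the weight of $\tau$ is $\frac14(1+\tau)e^{-\tau}$ and $t+s$ is symmetric about $2\zeta$, so that
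\begin{equation*}
\Phi(\zeta)=\frac14\int_0^\infty\dd\tau\,(1+\tau)e^{-\tau}\,\tau\Big(1+\ln\frac\zeta\tau\Big)+o(1)=\frac34(\ln\zeta+\gamma_E)-\frac14+o(1).
\end{equation*}
The integrals of $1$ and $\ln(\mu_1/\mu)$ against $\dd q^2\,\mu^2q^2/\mu_1^5$ are $4\mu/3$ and $16\mu/9$. For the conventional distribution $\rho=(2/L)e^{-2\Delta z/L}$ we then have
\begin{equation}
\lim_{E\to\infty}(\Delta E-\Delta E_{\DGLV})=\frac{C_R\alpha_s\,\mu L}{\lambda}\times
\begin{cases}
\frac1{12}\ln2+o(1), & \mu L\to0,\\[3pt]
-\frac12\big[\ln(\mu L/2)+1\big]+o(1), & \mu L\to\infty.
\end{cases}
\label{eq:cases}
\end{equation}
This is to be compared with the leading logarithm \cite{GLV}
\begin{equation}
\Delta E_{\DGLV}\simeq\frac{C_R\alpha_s}{4}\frac{\mu^2L^2}{\lambda}\ln\frac E\mu,
\label{eq:glvlog}
\end{equation}
whose coefficient we have shown to be uncorrected for all $\mu L$. Note that \cref{eq:limit} includes gluons with $\omega\sim\mu$, which are not collinear. Like the constant accompanying the logarithm in DGLV itself, it is subject to the collinear uncertainty \cite{HC}.

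\subsection{Sensitivity to the kinematic cutoff}

We first consider the collinear cutoff $\km=2\kappa\omega$, where $\kappa\sim\mathcal O(1)$ is the factor by which the cutoff is varied. As in the asymptotic analysis of \cite{KH}, we omit the factor $1-x$, which is beyond the soft approximation.

For $k>\km\ge2q$ we have $|\vv B|\le2q/k^2$ and $|\vv H|+|\vv C|\le3/k$ (see the Appendix). The integral of $K_{\text{odd}}$ over $k>\km$ reduces by reflection to the crescent $k>\km>k'$, whose area is at most $2q\km$. For $\bar K$, an integration by parts gives $|\int_s^\infty\dd t\,f(t)e^{i\Omega_0t}|\le\mu_1/\Omega_0$, and hence $|G(\Omega_0,w)|\le2\omega\mu_1/k^2$ in \cref{eq:Kbar}. Together these give
\begin{equation}
\Big|\int_{k>\km}\frac{\dd^2\vv k}{\pi}\,K\Big|\le c\Big[\frac{q^2}{\km^2}+\frac{q\,\mu_1\omega}{\km^3}\Big]=\mathcal O\Big(\frac{\mu_1^2}{\omega^2}\Big).
\label{eq:coll}
\end{equation}
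This is integrable in the sense of the Appendix. Imposing or varying the collinear cutoff thus changes $\Delta E$ by an amount which stays bounded as $E\to\infty$.

The large formation time cutoff of \cite{FH}, $\km=\kappa\,\text{Min}(\sqrt{2\omega\mu_1},2\omega)$, behaves differently. Let $S(\Omega)=\int\dd\Delta z\,\rho\,(1-\cos\Omega\Delta z)$, and take $\omega\gg\mu_1$. After reflection, the part removed from DGLV is the integral of $2\,\vv B\cdot\vv H\,S(\Omega_0)$ over $k'>\km$. The integral over $k>\km$ is only $\mathcal O(\chi q^2/\km^4)$, by \cref{eq:Wtail}. The boundaries of these two regions are displaced by $q\cos\theta$ to leading order, where $\theta$ is the angle between $\vv k$ and $\vv q$, and between them $\vv B\cdot\vv H\simeq-q\cos\theta/\km^3$. The removed part is therefore
\begin{equation}
\int_0^{2\pi}\frac{\dd\theta}{\pi}\,\frac{2q^2\cos^2\theta}{\km^2}\,S(\kappa^2\mu_1)=\frac{q^2}{\kappa^2\omega\mu_1}\,S(\kappa^2\mu_1),
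\label{eq:removed}
\end{equation}
up to remainders which are shown to be integrable in the Appendix. Since this falls only as $1/\omega$,
\begin{equation}
\Delta E_{\DGLV}^{\text{cut}}-\Delta E=-\frac{C_R\alpha_sL}{\pi\lambda\kappa^2}\ln\frac E\mu\int_0^\infty\dd q^2\,\frac{\mu^2q^2}{\mu_1^5}\,S(\kappa^2\mu_1)+\mathcal O(E^0).
\label{eq:lft}
\end{equation}
The cutoff spoils the cancellation at order $\nu/\mu_1$ found above, and so alters the leading logarithm.

For the exponential distribution $S(\Omega)=\Omega^2L^2/(4+\Omega^2L^2)$, and the coefficient in \cref{eq:glvlog} is reduced by the fraction
\begin{equation}
\frac{16\,\bar S}{3\pi\kappa^2\mu L},\qquad\text{where}\quad S(\kappa^2\mu)\le\bar S\le1 .
\end{equation}
For $\mu=0.5$ GeV and $L=5$ fm this is $3\%$ at $\kappa=2$, $13\%$ at $\kappa=1$, and between $38\%$ and $54\%$ at $\kappa=1/2$. These asymptotic values are in line with the $\sim10\%$ central effect and the strong cutoff sensitivity reported in \cite{FH}. For $L=1$ fm the reduction exceeds $40\%$ already at $\kappa=1$.

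Nor does the cutoff remove the spurious growth of the short pathlength correction. As $E\to\infty$ at fixed $x$, $\vv q$, $\Delta z$ and $\Omega_0$, one has $\vv C\simeq\vv H$ and $\delta\to0$ in \cref{eq:spl}, so that
\begin{equation}
\int_{k<\km}\frac{\dd^2\vv k}{\pi}\,K_{\text{SPL}}\to-\frac{C_R}{C_A}\,e^{-\mu_1\Delta z}\Cin(\kappa^2\mu_1\Delta z).
\end{equation}
This is a nonzero contribution to the fractional energy gain. The true correction vanishes as $E^{-2}\ln E$ or faster in the same limit, by \cref{eq:bound}.

\section{Conclusion}

We rederived the first order in opacity DGLV spectrum without the large formation time or large pathlength assumptions, as called for in \cite{FH}. The kernel, \cref{eq:K}, is color trivial, is integrable in $\vv k$ without a cutoff, and requires no more integrations than DGLV. We found that the two assumptions must be relaxed together. When they are, the correction to the mean energy loss tends to the constant in \cref{eq:limit}, so that the correction to $\Delta E/E$ falls as $1/E$. In this model, short pathlength effects thus supply no energy gain growing with $E$ with which to explain the rise of $R_{AA}$, or $R_{pA}>1$, at high $p_T$.

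We further showed that the large formation time cutoff underestimates the leading logarithm of the energy loss, and leaves a spurious fractional energy gain in the short pathlength correction. Using \cref{eq:K} with only the collinear cutoff removes both effects, and leaves a cutoff sensitivity in $\Delta E$ which is bounded in $E$.

Our results hold for static scattering centers and pointlike production, within the eikonal, soft, and collinear assumptions. The collinear uncertainty \cite{HC} remains, and we have not computed $R_{AA}$ or evaluated the spectrum numerically at finite energy. Future work could include implementing \cref{eq:K} in the analyses of \cite{FH3,CT2}, and extending the calculation to finite $x$ and to dynamical scattering centers.

\appendix
\section{Bounds on the remainders}

Below, $c$ denotes a constant which may change from line to line.

\emph{Convergence in $\vv k$.} The identity $\vv B^2=q^2/XX'-\chi(1/X-1/X')^2$ gives $|\vv B|\le q/\sqrt{XX'}$, while $|\vv H|\le X^{-1/2}$ and $|\vv C|\le X'^{-1/2}$. Since $|F|\le1$ and $|G|\le\frac12$, each of $K$, $\bar K$, $K_{\text{odd}}$ and $K_{\DGLV}$ is at most $4|\vv B|(|\vv H|+|\vv C|)$ in magnitude. By reflection it suffices to integrate $q/(X\sqrt{X'})$. For $k<q/2$ we use $\sqrt{X'}\ge q/2$, which gives a logarithm. For $k>q/2$ we set $\chi=0$, which gives a finite number. Thus, for all $\omega$ and $\Delta z$,
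\begin{equation}
\int\frac{\dd^2\vv k}{\pi}\big(|K|+|K_{\DGLV}|\big)\le c\ln(2+q^2/m_g^2).
\label{eq:crude}
\end{equation}

\emph{The $P$ terms in \cref{eq:bound}.} These contribute $\int\dd k^2\,W\eta/X$ to $J-J_{\DGLV}$, where
\begin{equation*}
\eta=|F(0)-F(\Omega_0)|^2-|1-e^{i\Omega_0\Delta z}|^2 .
\end{equation*}
With $\beta=\Omega_0/\mu_1$ and $\zeta=\mu_1\Delta z$, \cref{eq:F} gives
\begin{equation*}
F(0)-F(\Omega_0)=(1-e^{i\beta\zeta})+\frac{\beta^2e^{i\beta\zeta}}{1+\beta^2}-\frac{i\beta\,e^{-\zeta}}{2(1+i\beta)}.
\end{equation*}
The last two terms are each at most $\beta/2$ in magnitude, and $|1-e^{i\beta\zeta}|\le\min(2,\beta\zeta)$. Hence $|\eta|\le(5+\zeta e^{-\zeta})\beta^2\le6\beta^2$. Also $|\eta|\le4$.

For $k^2<2(q^2+\chi)$ we have $\Omega_0\le3(\nu+\om)$, so by \cref{eq:W} this region contributes at most $18\nu(\nu+\om)/\mu_1^2$. For $k^2\ge2(q^2+\chi)$, the arguments of $g$ in \cref{eq:P} satisfy $Y\ge k^2/2$, and $g'(Y)\le4k^2\chi/Y^3$. Therefore
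\begin{equation}
W\le16\chi q^2/k^4\le36\,\nu\om/\Omega_0^2,
\label{eq:Wtail}
\end{equation}
and this region contributes at most
\begin{equation*}
36\,\nu\om\int_{\om}^\infty\frac{\dd\Omega_0}{\Omega_0^3}\min\Big(4,\frac{6\Omega_0^2}{\mu_1^2}\Big)\le c\,\frac\nu{\mu_1}\,h(\om/\mu_1).
\end{equation*}
Since $h$ is increasing and $h(y)\ge y\ln2$, both regions obey \cref{eq:bound}.

\emph{The $Q$ term in \cref{eq:bound}.} Using $|\sin\varphi|\le\varphi$, the real part of the first term of \cref{eq:Q} is bounded by
\begin{equation*}
\nu\om\tau s+\nu^2\int_0^\tau\dd y\,y\ln(1+s/y)\le\nu\om\tau s+\tfrac12\nu^2\tau^2\big[\tfrac12+\ln(t/\tau)\big].
\end{equation*}
On the contour $w=u-iv$ we have $|e^{-i\varphi}|\le e^{-\om v}$ and $|w-y|\le|w+y|$. The $w$ integral is then bounded by $\int_0^\infty\dd v\,e^{-\om v}(u^2+v^2)^{-1/2}\le c\ln(2+1/\om u)$, as is seen by splitting at $v=1/\om$. Integrating over $u$ and $y$ gives
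\begin{equation*}
|\re Q|\le c\,\big\{\nu\tau\,h(\om s)+\nu^2\tau^2[1+\ln(t/\tau)]\big\}.
\end{equation*}
Now put $r=\mu_1(|t-\Delta z|+|s-\Delta z|)$, so that $f(t)f(s)=\frac14\mu_1^2e^{-r}$, $\mu_1\tau\le r$, and $s\le t\le(1+r)\ell$. Then $h(\om s)\le(1+r)h(\om\ell)$ and $\mu_1^2\tau^2\ln(t/\tau)\le r^2\ln(\mu_1\ell)+(1+r)^2$. All moments $\avg{r^n}$ are bounded by pure numbers, which completes the proof of \cref{eq:bound}.

\emph{Integrability.} From here on, constants may depend on $\kappa$, $m_g/\mu$ and $M/\mu$, but not on $E$. The weight in \cref{eq:dndx} is $\mu^2\dd q^2/\mu_1^4$, and $\rho$ has a finite mean $\bar z$. A remainder is therefore integrable if it has an $E$-independent bound whose $\omega$ integral is at most
\begin{equation}
c\,\mu_1\big[\ln(2\mu_1/\mu)+\mu\Delta z\big],
\label{eq:criterion}
\end{equation}
with $\bar z$ in place of $\Delta z$ if the average over $\rho$ has been taken. Choose $c_0\ge1$ such that, for $\omega>c_0\mu_1$, both cutoffs exceed $2\sqrt{q^2+\chi}$. The range $\omega<c_0\mu_1$ satisfies \cref{eq:criterion} by \cref{eq:crude}, with or without a cutoff. For $\omega>c_0\mu_1$ there are three cases.

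(i) In \cref{eq:bound} we use $\nu/\mu_1\le\mu_1/2\omega$, $\om\le(m_g^2+M^2)/2\omega$, and $h(y)\le y+\sqrt y$. Every term then falls at least as fast as $\omega^{-3/2}$, and the integral obeys \cref{eq:criterion}.

(ii) The integral of \cref{eq:coll} is at most $c\mu_1$.

(iii) In \cref{eq:removed}, the corrections to the displacement of the boundary and to $\vv B\cdot\vv H$, together with the integral over $k>\km$, are at most $c\,q^2\mu_1/\km^3$. This integrates to at most $c\mu_1$. Since $0\le S\le2$ and $|S'|\le\bar z$, replacing $S(\Omega_0)$ by $S(\kappa^2\mu_1)$ costs at most $c\,(q^2/\km^2)\min(1,\bar z\mu_1^2/\km)$. This integrates to at most $c\mu_1\ln(2+\mu_1\bar z)$. The leading term integrates to $\ln(E/c_0\mu_1)$, which after the $\vv q$ integral gives the $\ln(E/\mu)$ of \cref{eq:lft} up to a bounded term.

\begin{thebibliography}{99}
\bibitem{PHENIX} Adcox K {\it et al.} (PHENIX) 2002 {\it Phys. Rev. Lett.} {\bf 88} 022301
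\bibitem{STAR} Adams J {\it et al.} (STAR) 2003 {\it Phys. Rev. Lett.} {\bf 91} 072304
\bibitem{CMSOO} Hayrapetyan A {\it et al.} (CMS) 2026 {\it Phys. Rev. Lett.} {\bf 136} 162301
\bibitem{ALICEOO} ALICE Collaboration 2026 arXiv:2606.19967
\bibitem{GLV} Gyulassy M, Levai P and Vitev I 2001 {\it Nucl. Phys.} B {\bf 594} 371
\bibitem{DGLV} Djordjevic M and Gyulassy M 2004 {\it Nucl. Phys.} A {\bf 733} 265
\bibitem{KH} Kolb\'e I and Horowitz W A 2019 {\it Phys. Rev.} C {\bf 100} 024913 (arXiv:1511.09313)
\bibitem{FGH} Faraday C, Grindrod A and Horowitz W A 2023 {\it Eur. Phys. J.} C {\bf 83} 1060 (arXiv:2305.13182)
\bibitem{FH} Faraday C and Horowitz W A 2023 Assumption breakdown in radiative energy loss, arXiv:2309.06246
\bibitem{FH2} Faraday C and Horowitz W A 2024 arXiv:2411.09647
\bibitem{FH3} Faraday C and Horowitz W A 2025 arXiv:2505.14568
\bibitem{CT2} Bert B, Faraday C and Horowitz W A 2026 arXiv:2603.21861
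\bibitem{BK1} van den Berg D and Kolb\'e I 2026 arXiv:2602.16450
\bibitem{BK2} van den Berg D and Kolb\'e I 2026 arXiv:2608.08894
\bibitem{Zakharov} Zakharov B G 1996 {\it JETP Lett.} {\bf 63} 952
\bibitem{Wiedemann} Wiedemann U A 2000 {\it Nucl. Phys.} B {\bf 588} 303
\bibitem{MT} Mehtar-Tani Y 2007 {\it Phys. Rev.} C {\bf 75} 034908
\bibitem{AZ} Aurenche P and Zakharov B G 2013 {\it Phys. Lett.} B {\bf 718} 937
\bibitem{Barata} Barata J, Hauksson S, Mayo L\'opez X and Sadofyev A V 2024 arXiv:2406.07615
\bibitem{GW} Gyulassy M and Wang X N 1994 {\it Nucl. Phys.} B {\bf 420} 583
\bibitem{GB} Gunion J F and Bertsch G 1982 {\it Phys. Rev.} D {\bf 25} 746
\bibitem{HC} Horowitz W A and Cole B A 2010 {\it Phys. Rev.} C {\bf 81} 024909 (arXiv:0910.1823)
\end{thebibliography}

\end{document}
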